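\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Zero}{\operatorname{Zero}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Common zeros of commuting vector fields on $3$-manifolds:\\ a short proof of the Alvarez--Bonatti--Santiago theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

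\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be commuting $C^3$ vector fields on a $3$-manifold, and let $U$ be a relatively compact open set such that $Y$ has no zero in $U$ and $X$ has none on $\partial U$. Alvarez, Bonatti and Santiago showed that the Poincar\'e--Hopf index of $X$ in $U$ is zero if the periodic orbits of $Y$ on which the two fields are collinear are partially hyperbolic. We give a short proof, by showing that for almost every small $c$ the zeros of $X-cY$ in $U$ form finitely many circles and closed surfaces. We also reprove their second theorem, on flows preserving a transverse plane field.
\end{abstract}

\section{Introduction}

When must commuting vector fields vanish at a common point? On a closed surface, Lima \cite{Lima} proved that they do as soon as the Euler characteristic is nonzero. Closed $3$-manifolds have Euler characteristic zero, and Bonatti \cite{Bo} proposed to use instead the Poincar\'e--Hopf index $\Ind(X,U)$ of one of the fields in a region $U$. His question became the following conjecture \cite{BS,ABS}.

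\paragraph{Conjecture --} \emph{On a $3$-manifold, consider commuting $C^1$ vector fields $X,Y$ and a relatively compact open set $U$ whose boundary contains no zero of $X$. If $Y$ has no zero in $U$, then $\Ind(X,U)=0$.}

\medskip

Since $U$ can be shrunk around the zeros of $X$, this amounts to saying that a nonzero index forces a common zero. Bonatti \cite{Bo} proved it for analytic fields. Bonatti and Santiago \cite{BS} proved it for $C^1$ fields when the \emph{collinearity locus}
$$\Col_U(X,Y)=\bigcup_{c\in\R}\Zero(X-cY)\cap\overline U$$
lies in a closed $C^1$ surface.

\paragraph{Main results --} Alvarez, Bonatti and Santiago \cite{ABS} removed the assumption on the shape of this locus, at the price of a dynamical one. The purpose of this note is to give a short proof of their theorem.

\begin{thmA}[\cite{ABS}]\label{t.A}
Let $X$ and $Y$ be commuting $C^3$ vector fields on a $3$-manifold $M$, and let $U$ be a relatively compact open set. Suppose that
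\begin{itemize}
\item $X$ has no zero on $\partial U$, and $Y$ has no zero in $U$;
\item for each periodic orbit of $Y$ in $U\cap\Col_U(X,Y)$, some eigenvalue of the derivative of the Poincar\'e map lies off the unit circle.
\end{itemize}
Then $\Ind(X,U)=0$.
\end{thmA}

The same preparation gives the second result of their paper.

\begin{thmA}[\cite{ABS}]\label{t.B}
The conclusion of Theorem \ref{t.A} still holds if its second hypothesis is replaced by the following one: there is a $C^3$ plane field on $U$ which is transverse to $Y$ and preserved by its flow.
\end{thmA}

The proof of Theorem \ref{t.A} in \cite{ABS} divides the zeros of $X$ into three families, according to their heteroclinic connections and the position of their invariant manifolds. One family is treated by glueing stable and unstable foliations. The other two require center manifolds and a technical version of the theorem of \cite{BS}. The division itself rests on a semicontinuity argument and on a theorem of Haefliger.

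None of this is needed here. We sort the zeros of $X$ by the rank of $DX$, which after a generic choice of $c$ and the substitution $X\mapsto X-cY$ is one or two. The main observation is that if a partially hyperbolic periodic orbit has rank one, then $X$ \emph{vanishes identically} on its strong stable or unstable manifold. It follows that the zeros form circles and closed surfaces, for which the index is easily computed. Apart from the basic properties of the index, we use three classical results: Sard's theorem, the Denjoy--Schwartz theorem, and the stable manifold theorem at a fixed point.

Several ideas come from earlier work. The perturbations $X-cY$ and the study of the collinearity locus go back to \cite{Bo,BS}. From \cite{ABS} we take the idea of placing the zeros in a regular level of a quotient function and applying Denjoy--Schwartz to the projection of $Y$ on that level. The two first integrals used for Theorem \ref{t.B} also come from \cite{ABS}. The estimate behind the main observation is a form of the classical principle that a symmetry of a hyperbolic contraction is determined by a finite jet at the fixed point; see Kopell \cite{Ko}.

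\paragraph{Overview of the article --} Section \ref{s.regular} reduces both theorems to what we call regular triples. Theorem \ref{t.B} is proved in Section \ref{s.B} and Theorem \ref{t.A} in Section \ref{s.A}; these two sections are independent. Section \ref{s.conclusion} records what the argument says about the general $C^3$ conjecture.

\section{Regular triples}\label{s.regular}

The manifold $M$ has no boundary and is not assumed orientable. We fix a smooth Riemannian metric on it.

\subsection{The Poincar\'e--Hopf index}

Let $Z$ be a continuous vector field on an open set $V$, with compact zero set. Its index $\Ind(Z,V)$ is the sum of the local degrees at the zeros of a small, compactly supported perturbation having finitely many zeros. The index does not change if $V$ is replaced by a smaller neighbourhood of the zeros. It is also invariant under homotopies whose zeros stay in a fixed compact subset of $V$.

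Both theorems will follow from the next criterion. It is a local form of the standard fact that the Euler class of a bundle of odd rank is killed by $2$; a related criterion appears in \cite[Section 3]{BS}.

\begin{lem}\label{l.line}
Let $Z$ be a continuous vector field and $L$ a continuous line field on an open set $V$. If $\Lambda=\{x\in V;\ Z(x)\in L_x\}$ is compact, then $\Ind(Z,V)=0$.
\end{lem}

\begin{proof}
Write $Z=Z^\perp+Z^L$ according to the splitting $L^\perp\oplus L$. The zeros of $Z^\perp+tZ^L$, for $-1\le t\le1$, all lie in $\Lambda$. Hence $\Ind(Z,V)=\Ind(RZ,V)$, where $R$ is the fibrewise reflection in $L^\perp$. As $\det R=-1$, applying $R$ changes the sign of the local degree at any isolated zero. Applying it to a perturbation of $Z$ gives $\Ind(RZ,V)=-\Ind(Z,V)$.
\end{proof}

\subsection{Three classical theorems}

\begin{thm}[Sard \cite{Sard}]\label{t.sard}
The critical values of a real function of class $C^n$ on a manifold of dimension $n\ge1$ form a set of Lebesgue measure zero.
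\end{thm}

\begin{thm}[Denjoy--Schwartz \cite{Schwartz}]\label{t.DS}
A minimal set of a $C^2$ flow on a closed connected surface is a fixed point, a periodic orbit, or the whole surface.
\end{thm}

\begin{thm}[Stable manifold theorem; see \cite{HPS,Shub}]\label{t.stable}
Let $F$ be a local $C^2$ diffeomorphism fixing a point $x$. Suppose that $D_xF$ has a simple eigenvalue $\lambda$ with $|\lambda|<1$, and that its other eigenvalues have modulus at least $1$. Then there is a $C^2$ embedded open arc $W$ through $x$, tangent to the eigenspace of $\lambda$, with $F(W)\subset W$.
\end{thm}

\subsection{Reduction to regular triples}

We call $(U,X,Y)$ a \emph{triple} if $X,Y$ are commuting $C^3$ vector fields, $U$ is open and relatively compact, $X$ has no zero on $\partial U$ and $Y$ has none in $U$. The set
$$K=\Zero(X)\cap U$$
is then compact. Let $Y_t$ be the flow of $Y$; the words \emph{orbit} and \emph{invariant} refer to this flow. Commutation means that
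\begin{equation}\label{e.comm}
D_xY_t\,X(x)=X(Y_t(x))
\end{equation}
whenever $Y_t(x)$ is defined. An orbit starting in $K$ thus consists of zeros of $X$ and cannot reach $\partial U$. So it is defined for all times, and $K$ is invariant.

At $x\in K$ the derivative $A_x=D_xX$ is a well-defined endomorphism of $T_xM$. Since $X$ vanishes along the orbit of $x$, and by differentiating \eqref{e.comm}, we get
\begin{equation}\label{e.A}
A_xY(x)=0,\qquad D_xY_t\circ A_x=A_{Y_t(x)}\circ D_xY_t .
\end{equation}

\begin{dfn}
A triple is \emph{regular} if $Y(x)\in\im A_x$ for every $x\in K$.
\end{dfn}

\begin{prop}\label{p.regular}
Let $(U,X,Y)$ be a triple. For almost every $c$ close to $0$, $(U,X-cY,Y)$ is a regular triple and $\Ind(X-cY,U)=\Ind(X,U)$.
\end{prop}

\begin{proof}
For all small $c$ the field $X-cY$ has no zero on $\partial U$, and the indices agree by homotopy. Only regularity has to be checked. Cover $U$ by countably many open sets carrying a $C^3$ frame $(e_1,e_2,Y)$, and on one of them write
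$$X=a_1e_1+a_2e_2+mY,\qquad a=(a_1,a_2).$$
A point $x$ is a zero of $X-cY$ when $a(x)=0$ and $m(x)=c$. At such a point
$$D_x(X-cY)\,v=da_1(v)\,e_1+da_2(v)\,e_2+dm(v)\,Y .$$
So $Y(x)$ is in the image unless $d_xm$ vanishes on $\ker D_xa$. Call $x\in a^{-1}(0)$ \emph{bad} in the latter case. We must show that the values of $m$ at bad points form a null set.

Fix $r\in\{0,1,2\}$ and a bad point $x_0$ at which $Da$ has rank $r$. Choose $r$ of the functions $a_i$ with independent differentials at $x_0$. Near $x_0$ their common zeros form a $C^3$ submanifold $\Gamma$ of dimension $3-r$, which contains all nearby points of $a^{-1}(0)$. At a point $x\in\Gamma$ where $Da$ has rank $r$ we have $T_x\Gamma=\ker D_xa$. Hence the bad points of rank $r$ near $x_0$ are critical points of $m|_\Gamma$, and their values form a null set by Theorem \ref{t.sard}. Countably many such neighbourhoods cover the bad points of rank $r$.
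\end{proof}

Replacing $X$ by $X-cY$ changes neither $Y$ nor the collinearity locus, so it preserves the hypotheses of both theorems. \emph{From now on $(U,X,Y)$ is a regular triple.}

\subsection{A surface containing the zeros}\label{ss.surface}

Choose a $C^3$ one-form $\omega$ on $U$ with $\omega(Y)=1$, and define the \emph{quotient function} $\mu=\omega(X)$. At $x\in K$ we have
\begin{equation}\label{e.mu}
\mu(x)=0,\qquad d_x\mu=\omega\circ A_x .
\end{equation}
Therefore $d_x\mu(Y)=0$ by \eqref{e.A}, and $d_x\mu\neq0$ by regularity. Shrinking $U$ around $K$, we may assume that $\omega$ is defined near $\overline U$ and that $d\mu\ne0$ on $\overline U$. Then
$$S=\{x\in U;\ \mu(x)=0\}$$
is a $C^3$ surface, closed in $U$, which contains $K$ and is tangent to $Y$ along $K$.

\begin{lem}\label{l.periodic}
Let $H\subset K$ be compact and invariant.
\begin{enumerate}
\item The boundary of $H$ in $S$ is invariant.
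\item If $H$ is nonempty and has empty interior in $S$, then it contains a periodic orbit.
\end{enumerate}
\end{lem}

\begin{proof}
The orthogonal projection of $Y$ on $TS$ is a $C^2$ vector field on $S$, equal to $Y$ along $K$. Take a compact subsurface $S_0\subset S$ containing $K$ in its interior. Multiply the projected field by a function equal to $1$ near $K$ and to $0$ near $\partial S_0$, and extend it by zero to the double of $S_0$. This gives a $C^2$ flow on a closed surface, which coincides with $Y_t$ on $K$.

This flow preserves $H$, hence also its boundary. Under the assumptions of the second item, take a minimal subset of $H$. It is neither a fixed point nor a component of the surface, so it is a periodic orbit by Theorem \ref{t.DS}.
\end{proof}

\section{Flows preserving a transverse plane field}\label{s.B}

In this section we prove Theorem \ref{t.B}. In \S\ref{ss.surface} we take for $\omega$ the form whose kernel is the invariant plane field. Then the Lie derivative of $\omega$ along $Y$ vanishes. Setting $\phi=d\mu(X)$, a function of class $C^2$, and using $[X,Y]=0$, we obtain
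$$Y\mu=0,\qquad Y\phi=YX\mu=XY\mu=0 .$$
In particular $Y$ is everywhere tangent to $S$.

\subsection{Trapped points}

Say that a point of $S$ is \emph{trapped} if its forward orbit or its backward orbit is contained in a compact subset of $S$. This property does not change along an orbit segment in $S$.

\begin{lem}\label{l.trapped}
The trapped points form a neighbourhood of $K$ in $S$.
\end{lem}

\begin{proof}
Let $G$ be the interior in $S$ of the set of trapped points. For $x\in K$, the map $Y_t$ carries a neighbourhood of $x$ in $S$ onto a neighbourhood of $Y_t(x)$, along orbit segments in $S$. So the compact set $K\setminus G$ is invariant. It has empty interior in $S$, because all points of $K$ are trapped. If it is nonempty, it contains a periodic orbit $\gamma$ by Lemma \ref{l.periodic}.

Take a short arc in $S$ transverse to $\gamma$, with a parameter $s$ vanishing on $\gamma$. The second return map $h$ is increasing and fixes $0$. For small $s$, one of $h(s)$ and $h^{-1}(s)$ lies in the segment from $0$ to $s$. That segment is then mapped into itself by $h$ or by $h^{-1}$, and so the point $s$ is trapped. Thus $\gamma\subset G$, a contradiction.
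\end{proof}

\subsection{Computation of the index}

The forms $\omega$ and $d\mu$ are independent on $\overline U$, since $\omega(Y)=1$, $d\mu(Y)=0$ and $d\mu\neq0$. So $L=\ker\omega\cap\ker d\mu$ is a line field, and there is a continuous vector field $E$ on $\overline U$ with $\omega(E)=0$ and $d\mu(E)=1$. For $Z=X-\eps E$ we have
$$\Lambda:=\{x\in U;\ Z(x)\in L_x\}=\{x\in S;\ \phi(x)=\eps\}.$$

By Lemma \ref{l.trapped}, there is a compact neighbourhood $Q\subset U$ of $K$ such that all points of $Q\cap S$ are trapped. For small $\eps$, the zeros of $Z$ in $\overline U$ lie in $Q$ and $\Ind(Z,U)=\Ind(X,U)$. By Theorem \ref{t.sard} we may take such an $\eps$ to be a regular value of $\phi|_S$.

Then $\Lambda$ is a one-dimensional submanifold, closed in $U$ and tangent to $Y$. Its components are orbits of $Y|_U$. A noncompact component is a properly embedded line, so its points are not trapped. Hence the finitely many components which meet $Q$ are circles. Their union $\Lambda_0$ is compact, is open in $\Lambda$, and contains all zeros of $Z$ in $U$. Choose an open set $V\subset U$ with $V\cap\Lambda=\Lambda_0$. Lemma \ref{l.line} gives
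$$\Ind(X,U)=\Ind(Z,V)=0,$$
and Theorem \ref{t.B} is proved. \qed

\section{Proof of Theorem \ref{t.A}}\label{s.A}

We keep the regular triple $(U,X,Y)$ and the surface $S$ of Section \ref{s.regular}, and now assume the hypotheses of Theorem \ref{t.A}. They apply to every periodic orbit in $K$, since $K\subset U\cap\Col_U(X,Y)$.

\subsection{Structure of the zero set}

For $x\in K$, the vector $Y(x)$ belongs both to the kernel and to the image of $A_x$. So the rank of $A_x$ is one or two, and we write accordingly
$$K=K^1\sqcup K^2 .$$
The set $K^1$ is compact, being defined by the closed condition $\operatorname{rank}A_x\le1$, and it is invariant by \eqref{e.A}. At its points $\im A_x=\R Y(x)$. The following lemma is proved in \S\ref{ss.key}.

\begin{lem}[Key lemma]\label{l.key}
Every periodic point of $K^1$ is an interior point of $K^1$ in $S$.
\end{lem}

\begin{prop}\label{p.open}
The set $K^1$ is open in $S$. Consequently $K^1$ is a closed surface and $K^2$ is compact (either may be empty).
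\end{prop}

\begin{proof}
The boundary of the compact set $K^1$ in $S$ is compact and has empty interior. It is invariant by the first item of Lemma \ref{l.periodic}, and it contains no periodic orbit by the key lemma. By the second item of Lemma \ref{l.periodic}, it is empty.
\end{proof}

\subsection{Computation of the index}

Let $L_x$ be the line orthogonal to $S$ for $x\in K^1$, and the line orthogonal to the plane $\im A_x$ for $x\in K^2$. As $K^1$ and $K^2$ are disjoint compact sets, $L$ is continuous on $K$. Since $Y$ is tangent to $S$ along $K$, in both cases
\begin{equation}\label{e.L}
L_x\cap\im A_x=\{0\}.
\end{equation}
Extend $L$ continuously to a neighbourhood of $K$, and approximate it by a smooth line field, still denoted by $L$, which satisfies the open condition \eqref{e.L} on $K$. Let $\Lambda\supset K$ be the set where $X\in L$. We claim that $\Lambda$ coincides with $K$ near each point of $K$.

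Let $x\in K^r$, and let $\eta_1,\eta_2$ be smooth one-forms defining $L$ near $x$. There $\Lambda$ is given by the equations $\eta_1(X)=\eta_2(X)=0$. Their differentials at $x$ are $\eta_1\circ A_x$ and $\eta_2\circ A_x$, which span a space of dimension $r$ by \eqref{e.L}. So near $x$ the set $\Lambda$ is contained in a submanifold $\Gamma$ of dimension $3-r$.

On the other hand, $K$ contains a submanifold of dimension $3-r$ through $x$. If $r=2$, take an arc of the orbit of $x$. If $r=1$, take a neighbourhood of $x$ in $S$, as allowed by Proposition \ref{p.open}. This submanifold is open in $\Gamma$, so $K=\Lambda=\Gamma$ near $x$, as claimed.

Thus $K$ has an open neighbourhood $V\subset U$ with $V\cap\Lambda=K$. By Lemma \ref{l.line},
$$\Ind(X,U)=\Ind(X,V)=0 .$$
This proves Theorem \ref{t.A}, given the key lemma.

\begin{rem}
The claim also shows that $K^2$ is a compact one-dimensional submanifold. So the zeros of $X$ form finitely many periodic orbits and closed surfaces.
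\end{rem}

\subsection{Proof of the key lemma}\label{ss.key}

Let $x\in K^1$ have period $T$, and put $F=Y_T$ and $B=D_xF$. We have $BY(x)=Y(x)$, and the map induced by $B$ on $T_xM/\R Y(x)$ is the derivative of the Poincar\'e map.

\paragraph{The hyperbolic direction is killed by $A_x$ --} As $B$ fixes the image of $A_x$ pointwise, \eqref{e.A} gives
$$A_xB=BA_x=A_x .$$
By \eqref{e.mu} we deduce that $d_x\mu\circ B=d_x\mu$. The form $d_x\mu$ is nonzero and vanishes on $Y(x)$, so $1$ is an eigenvalue of the derivative of the Poincar\'e map. Its other eigenvalue $\lambda$ is therefore real, and $|\lambda|\ne1$ by hypothesis. Replacing $T$ by $-T$ if necessary, we may assume that the eigenvalues of $B$ are $1,1,\lambda$ with $0<|\lambda|<1$.

Let $v$ be an eigenvector of $B$ for $\lambda$. Then $A_xv=A_xBv=\lambda A_xv$, so
$$A_xv=0 .$$

\paragraph{$X$ vanishes on the stable manifold --} Theorem \ref{t.stable} provides a $C^2$ embedding $w:(-\delta,\delta)\to U$ with
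$$w(0)=x,\qquad w'(0)=v,\qquad F(w(s))=w(g(s)),$$
where $g(0)=0$ and $g'(0)=\lambda$. Since $\lambda^2<|\lambda|$, we can choose numbers
$$0<\alpha<|\lambda|<\beta<1\quad\text{with}\quad\beta^2<\alpha .$$
The spectral radius of $B^{-1}$ is $1/|\lambda|$, so we may work in a chart around $x$ with a norm for which $\|B^{-1}\|<1/\alpha$. The $C^2$ map $s\mapsto X(w(s))$ vanishes at $0$, and so does its derivative $A_xv$. After reducing $\delta$, there is thus a constant $C$ such that, for $|s|<\delta$,
$$|g(s)|\le\beta|s|,\qquad \|X(w(s))\|\le Cs^2,\qquad \|(D_{w(s)}F)^{-1}\|\le\alpha^{-1}.$$
By \eqref{e.comm} we have $X(w(s))=(D_{w(s)}F)^{-1}X(w(g(s)))$. Iterating $n$ times gives
$$\|X(w(s))\|\le\alpha^{-n}\,\|X(w(g^n(s)))\|\le Cs^2\left(\frac{\beta^2}{\alpha}\right)^{n}.$$
Letting $n\to\infty$, we find that $X(w(s))=0$ for all $|s|<\delta$.

\paragraph{End of the proof --} The map $(t,s)\mapsto Y_t(w(s))$ now takes its values in $K\subset S$. Its partial derivatives at the origin are $Y(x)$ and $v$, which are independent. Hence its image contains an open neighbourhood of $x$ in $S$. At each point $y$ of this neighbourhood $A_y$ vanishes on the plane $T_yS$, so $y\in K^1$. \qed

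\section{Conclusion}\label{s.conclusion}

We have not proved the general $C^3$ conjecture, but the argument restricts what a counterexample can look like. Partial hyperbolicity was used only in the key lemma, for periodic orbits of rank one. Suppose then that an arbitrary triple has $\Ind(X,U)\neq0$. Proposition \ref{p.regular} and Section \ref{s.A} show that, for almost every small $c$, the set $\Zero(X-cY)\cap U$ contains a periodic orbit with the following two properties:
\begin{itemize}
\item along it, the image of $D(X-cY)$ is the line spanned by $Y$;
\item the derivative of its Poincar\'e map has eigenvalues $1$ and $\pm1$.
\end{itemize}
At such an orbit there is no exponential contraction, and the estimate of \S\ref{ss.key} does not apply.

\end{document}
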